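\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Growth Exponents of Sandpiles on Periodic Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of polynomial growth rates of the abelian sandpile when $n$ particles are added at the origin to a periodic background in $\Z^2$. For every $\alpha\geq 1/2$ and $\epsilon>0$, there is a stable periodic background on which, for all large $n$, the set of toppled sites lies between the balls of radii $n^{\alpha-\epsilon}$ and $n^{\alpha+\epsilon}$. In particular, a sandpile that never explodes can grow faster than any prescribed power of $n$. The proof constructs backgrounds that forbid a given periodic set of slopes in the odometer.

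The same construction gives a periodic background which explodes although every wave of topplings on it is finite.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma:\Z^2\to\{0,1,2,3\}$ be a \emph{background} of particles on the square lattice, and drop $n$ further particles on the origin $o$. In the abelian sandpile model, a site holding four or more particles \emph{topples} by passing one particle to each neighbor. Provided no unstable site is left waiting forever, the number $u_n(x)$ of topplings at $x$ does not depend on the order of topplings. The function $u_n$ is the \emph{odometer}, and we write $T_n$ for its support.

Following Fey, Levine and Peres \cite{FLP}, we call $\sigma$ \emph{robust} if every $T_n$ is finite, and \emph{explosive} if $u_n\equiv\infty$ for some $n$. We call $\sigma$ \emph{periodic} if it is invariant under $L\Z^2$ for some $L\geq1$. The subject of this paper is the growth of $T_n$ on robust periodic backgrounds.

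Since a stable site holds at most three particles, the diameter of $T_n$ is at least of order $n^{1/2}$. A matching upper bound for constant heights $0$ and $1$ is due to Levine and Peres \cite{LP}. It was extended in \cite{FLP} to height $2$, and to the backgrounds with height $2$ on a square grid of lines and height $3$ elsewhere. Scaling limits at this rate were obtained by Pegden and Smart \cite{PS} and by Bou-Rabee \cite{BR21}. In other directions, Bou-Rabee \cite{BR24} studied the shape of an explosion, and Lupercio \cite{Lu} described the odometer of a fixed finite addition to a periodic background.

Faster growth was discovered in simulations by Sadhu and Dhar \cite{SD,DS}, on two directed lattices. On a directed triangular lattice they found backgrounds with linear growth, and they computed one limiting pattern starting from its observed features. On the F-lattice they measured exponents strictly between $1/2$ and $1$. All of the exponents they report lie in $(1/2,1]$. As far as we know, no robust periodic background on $\Z^2$ has been proved to grow with an exponent other than $1/2$.

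Write $B_r=\{x\in\Z^2:|x|<r\}$, where $|x|$ is the Euclidean norm. Our main result, proved in section~\ref{sec:growth}, shows that the lower bound $1/2$ is the only restriction on the approximate value of the exponent.

\begin{theorem}\label{main}
For every $\alpha\geq 1/2$ and $\epsilon>0$, there is a robust periodic background $\sigma:\Z^2\to\{0,1,2,3\}$ such that
\[ B_{n^{\alpha-\epsilon}}\subset T_n\subset B_{n^{\alpha+\epsilon}} \]
for all sufficiently large $n$. Moreover, $\sigma$ can be chosen to equal $3$ on a fraction at least $1-\epsilon$ of the sites.
\end{theorem}

Thus the intermediate growth seen by Sadhu and Dhar occurs in the standard sandpile, with exponents throughout $(1/2,1)$, and the range does not stop at $1$. There are periodic backgrounds on which $n$ particles topple a ball of radius $n^{100}$ and yet always come to rest. We do not prove that $\log\diam T_n/\log n$ converges; see section~\ref{sec:conj}.

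Our second result concerns explosions. Write $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. By \cite[Theorem~4.2]{FLP}, a background is robust if $\sigma+\Delta 1_A\leq3$ for arbitrarily large squares $A$ centered at the origin. The shape of these sets turns out to matter.

\begin{theorem}\label{explosion}
There is an explosive periodic background $\sigma:\Z^2\to\{0,1,2,3\}$ such that every ball $B_r$ is contained in a finite set $A$ with $\sigma+\Delta1_A\leq3$.
\end{theorem}

On the background we construct, any finite number of topplings of the origin causes only finitely many topplings elsewhere.

Both proofs rest on one construction. In section~\ref{sec:slopes} we build a background on which a slowly varying odometer cannot have its slope in a prescribed periodic set. In section~\ref{sec:saddles} we choose this set so that, on large scales, the odometer behaves like a solution of a nonlinear elliptic equation. That equation has a solution homogeneous of degree $-\beta$, where we are free to choose $\beta>-1$. The odometer has slope of order $\sqrt n$ at distance $\sqrt n$ from the origin. Its slope then decays like $|x|^{-\beta-1}$, and the pile ends where the slope is of order one. This gives the exponent $(\beta+2)/(2\beta+2)$.

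Several ideas come from earlier work. The description of a sandpile near height $3$ by a concave piecewise linear function with integer slopes, whose creases must pass through the added particles, is due to Caracciolo, Paoletti and Sportiello \cite{CPS} and Kalinin and Shkolnikov \cite{KS}. A planar network of slopes appears in \cite{SD}, where it leads to the discrete Laplace equation. Viscosity methods were brought to sandpiles in \cite{PS}. We use relaxed limits \cite{CIL}, perturbed test functions \cite{Ev} and the mountain pass construction \cite{AR}. For anomalous homogeneous solutions of nonlinear elliptic equations, see \cite{ASS}.

We need the following three facts about the lattice. Let $\delta_o$ be the indicator of the origin, and call $u:\Z^2\to\Z$ \emph{stabilizing} for a configuration $\eta$ if $\eta+\Delta u\leq3$.
\begin{itemize}
\item (Least action principle \cite[Lemmas~2.3 and~2.4]{FLP}.) If $u\geq0$ is stabilizing for $\sigma+n\delta_o$, then $u_n\leq u$. No finiteness assumption is needed, because a site $x$ that has toppled $u(x)$ times is stable as long as its neighbors have not exceeded $u$. Unless $u_n\equiv\infty$, the odometer is itself stabilizing. The minimum of two stabilizing functions is stabilizing.
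\item (\cite[Theorem~4.1]{LP}, \cite[Theorem~3.1]{FLP}.) On the empty background, $T_n\subset B_{C\sqrt n}$ for an absolute constant $C$.
\item (\cite[Section~4.4]{LL}.) There is a function $a$ on $\Z^2$ with $\Delta a=\delta_o$ and $a(x)=\frac1{2\pi}\log(1+|x|)+O(1)$.
\end{itemize}

\section{Forbidden Slopes}\label{sec:slopes}

We describe the slopes of a function on $\R^2$ by touching it with paraboloids.

\begin{definition}
Let $X,Y\subset\R^2$ and $W:\R^2\to\R$. We call $W$ an \emph{upper $X$-function} with constant $\gamma$ if $W(x)\geq-\gamma|x|^2-O(1)$, and for every $x$ there is $v\in X$ such that for all $y$
\begin{equation}\label{upper}
W(y)-W(x)-v\cdot(y-x)\leq\gamma|y-x|^2 .
\end{equation}
We call $W$ a \emph{lower $Y$-function} with constants $\gamma,K$ if for every $x$ there is $v\in Y$ such that for all $y$
\begin{equation}\label{lower}
-\gamma|y-x|^2\leq W(y)-W(x)-v\cdot(y-x)\leq K|y-x|+\gamma|y-x|^2 .
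\end{equation}
\end{definition}

Upper functions may have concave creases, across which the slope jumps over points outside $X$. Likewise, lower functions may have convex creases. The next proposition provides a background on which slopes in $X$ are allowed and slopes in $Y$ are forbidden.

\begin{prop}\label{forbidden}
Let $X,Y\subset\R^2$ be disjoint nonempty closed sets, invariant under translation by $\Z^2$, with $0\in X$. Let $K>0$. For every sufficiently large even $L$, there are $\gamma>0$ and an $L\Z^2$-periodic background $\sigma$, equal to $3$ on all but a fraction $O(1/L)$ of sites, with the following property.

If $W$ is an upper $X$-function with constant $\gamma$, or a lower $Y$-function with constants $\gamma,K$, then there is $G:\Z^2\to\Z$ with
\begin{equation}\label{envelope}
\Big|G(x)-\min_{y\in L\Z^2}\Big(W(y)+\frac{|x-y|^2}{2L}\Big)\Big|\leq L
\end{equation}
such that the following hold.
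\begin{itemize}
\item[(a)] In the upper case, $G$ is stabilizing for $\sigma$. If also $W\geq0$, then $G\geq0$, and $G$ vanishes at distance more than $3L$ from the support of $W$.
\item[(b)] In the lower case, if $u$ is stabilizing for $\sigma$, then no site $x$ minimizes $u-G$ over $x+B_{L^2}$.
\end{itemize}
\end{prop}

Note that if $W$ is $1$-Lipschitz, then \eqref{envelope} gives $G=W+O(L)$.

The idea is to approximate $W(x)-|x|^2/2L$ by a concave piecewise linear function with integer slopes. Its faces form a grid of squares of side $L$, displaced by $L\nabla W$. The background contains thin paths, which we call needles, that can be stable only if an edge of the grid crosses them. A needle almost as long as the diagonal of a square escapes the edges for only a small set of displacements. So each needle forbids a small rectangle of slopes.

\subsection{The Background}
Write $Q(v,r)=v+[-r,r]^2$. Choose $\delta\in(0,1/20)$ so that the $\ell^\infty$ distance from $X$ to $Y$ exceeds $7\delta$. Choose $\xi\in(\frac12-4\delta,\frac12-3\delta)^2$ with $\xi_1/\xi_2$ irrational. Let $Z$ be a locally finite $\Z^2$-invariant set whose $\ell^\infty$ Hausdorff distance from $Y$ is less than $\delta$. The segments $S_z=[z-\xi,z+\xi]$, for $z\in Z$, satisfy
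\begin{gather}
\text{if } v\in Y, \text{ then } Q(v,\tfrac12-2\delta) \text{ contains some } S_z; \label{inY}\\
\text{if } v\in X, \text{ then } Q(v,\tfrac12+2\delta) \text{ contains no } S_z. \label{inX}
\end{gather}
By perturbing $Z$, we may assume that the segments lie on distinct lines, and so are a positive distance apart. We may also assume that they avoid the corners of the squares $Q(m,\frac12)$, $m\in\Z^2$, and have no endpoint on a side of these squares.

Let $L$ be large and even. For each $z$, choose a lattice path $p_0,p_1,\ldots,p_k$ with steps $e_1$ and $e_2$, within Hausdorff distance $2$ of $LS_z$. Make this choice $L\Z^2$-periodic. These paths are the \emph{needles}. On each needle set
\[ H(p_0)=-1,\qquad H(p_1)=3,\qquad H(p_i)=2\quad(2\leq i\leq k), \]
and set $H=0$ elsewhere.

For $w:\Z^2\to\Z$ define
\[ \ell_m(x)=w(m)+\tfrac L2|m|^2-m\cdot x,\qquad F_w=\min_{m\in\Z^2}\ell_m . \]
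The minimum will be attained for every $w$ that we use. The \emph{face} of $m$ is the set $\{x\in\R^2:F_w(x)=\ell_m(x)\}$. On $\Z^2$ the function $F_w$ is integer-valued and $\Delta F_w\leq0$. The faces of $F_0$ are the squares $LQ(m,\frac12)$, and $-\Delta F_0(x)$ is the number of \emph{grid lines} $\{x_i=L/2+jL\}$ through $x$.

\begin{lemma}\label{dip}
Suppose that no needle is contained in a face of $F_w$. Then every needle has a site $p_j$ with $\Delta F_w(p_j)<0$. Choose one such site on each needle, and let $D$ be the union of the sets $\{p_1,\ldots,p_j\}$. Then $\Delta(F_w-1_D)\leq H$.
\end{lemma}

\begin{proof}
If $x$ is in the face of $m$ and $\Delta F_w(x)=0$, then all neighbors of $x$ are in that face. Hence
\begin{equation}\label{oneface}
\text{if } \Delta F_w \text{ vanishes at } p_0,\ldots,p_{i-1}, \text{ then } p_0,\ldots,p_i \text{ lie in one face.}
\end{equation}
This proves the first claim. For $1\leq i\leq j$ we have $-\Delta1_D(p_i)=H(p_i)+1_{\{i=j\}}$, and the extra unit at $p_j$ is absorbed by $\Delta F_w(p_j)\leq-1$. Off $D$ we have $-\Delta1_D\leq0$, so only $p_0$ remains to be checked. There either $p_1\in D$, or $j=0$ and $\Delta F_w(p_0)\leq-1$.
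\end{proof}

Since $\Z^2\subset X$, every needle crosses a grid line by \eqref{inX}. Apply the lemma to $F_0$, choosing the last site of each needle that lies on a grid line, and call the resulting set $D_0$. Our background is
\[ \sigma=3-H+\Delta(F_0-1_{D_0}). \]
It is periodic, it equals $3$ except on the grid lines and within distance $1$ of the needles, and $\sigma\leq3$ by the lemma.

To see that $\sigma\geq0$, note that $\Delta F_0\geq-1$ near the needles. Thus $\sigma\geq2$ on $D_0$, and $\sigma(p_0)=3$. A needle site beyond $D_0$ lies on no grid line and has at most one neighbor in $D_0$. A site off the needles has at most two neighbors in $D_0$, because needles are monotone paths. Away from the needles, $\sigma\geq1$. So $\sigma$ is a background, and
\begin{equation}\label{translate}
u \text{ is stabilizing for } \sigma \iff \Delta(u+F_0-1_{D_0})\leq H .
\end{equation}

Set $\gamma=\delta/2L$. Given $W$, let $w(m)=\lceil W(Lm)\rceil$. Since
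\[ F_w(x)+\frac{|x|^2}{2L}=\min_m\Big(w(m)+\frac{|x-Lm|^2}{2L}\Big), \]
any function within $1$ of $F_w-F_0$ satisfies \eqref{envelope}. We will locate the faces of $F_w$ using the identity
\begin{equation}\label{difference}
\ell_{m'}(x)-\ell_m(x)=w(m')-w(m)+\tfrac L2|m'-m|^2-(m'-m)\cdot(x-Lm).
\end{equation}

\subsection{Allowed Slopes}
\begin{proof}[Proof of Proposition~\ref{forbidden}(a)]
For each $m$, \eqref{upper} gives $v\in X$ with $w(m+e)-w(m)\leq L(v\cdot e+\delta)$ for the four unit vectors $e$. By \eqref{difference}, the face of $m$ lies in $LQ(m+v,\frac12+\delta)$. By \eqref{inX}, it contains no needle.

We may therefore apply Lemma~\ref{dip}. On each needle, let $p_j$ be the site used for $D_0$. Choose this site again if $\Delta F_w(p_j)<0$, and otherwise choose the first site where $\Delta F_w<0$. With $D$ the resulting set,
\[ G=F_w-1_D-F_0+1_{D_0} \]
is stabilizing for $\sigma$ by \eqref{translate}.

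Now let $W\geq0$. Then $F_w\geq F_0$, with equality on each square $LQ(m,\frac12)$ for which $w(m)=0$. This gives the claim about the support of $G$. To prove $G\geq0$, we must show that $F_w>F_0$ on $D\setminus D_0$.

Suppose instead that $F_w(p_i)=F_0(p_i)$ for some $p_i\in D\setminus D_0$, so that $i>j$. By \eqref{oneface}, the sites $p_0,\ldots,p_i$ lie in the face of some $m$. The equality at $p_i$ forces $w(m)=0$ and $p_i\in LQ(m,\frac12)$. This square is then contained in the face of $m$. It also contains $p_j,\ldots,p_k$, since the needle meets no grid line after $p_j$. So the whole needle lies in one face, a contradiction.
\end{proof}

\subsection{Lower Barriers}
The first step is to show that a needle inside a face pushes the whole face up.

\begin{lemma}\label{push}
There is $c>0$ such that the following holds for all large $L$. If $E:\Z^2\to\Z$ satisfies $\Delta E\leq H$, and $E\geq0$ within distance $\delta L/2$ of a needle, then $E\geq cL$ within distance $cL$ of that needle.
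\end{lemma}

\begin{proof}
Let $\Omega_r$ be the set of sites within graph distance $r$ of the needle. Take $c<\delta/8$ so small that $\Omega_{4cL}$ meets no other needle. By induction, it suffices to show that for $2\leq r\leq4cL-1$ and $t\in\Z$, the bound $E\geq t$ on $\Omega_{r+1}$ implies $E\geq t+1$ on $\Omega_r$.

A site $x\in\Omega_r$ with $E(x)=t$ has at most $H(x)$ neighbors where $E>t$. In particular, $E(p_0)>t$. The complement of the needle in $\Omega_r$ is connected, since the translates of the needle by $\pm(1,-1)$ can be joined around its ends. On this complement $H=0$. If $E$ took the value $t$ there, it would equal $t$ on the whole complement, and hence at $p_0$. So $E>t$ there.

Finally, suppose that $E(p_i)=t$, with $i\geq1$ maximal. Then $E>t$ at three neighbors of $p_i$, and at all four if $i=1$. This is more than $H(p_i)$ allows.
\end{proof}

A face will also be cut by other needles, which might shield part of it. We show that this effect disappears as $L\to\infty$. The reason is that a crease between two integer slopes cannot run in an irrational direction.

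\begin{proof}[Proof of Proposition~\ref{forbidden}(b)]
Take $G=F_w-F_0+1_{D_0}$. By \eqref{lower}, for each $m$ there is $v_m\in Y$ such that for all $m'$
\begin{equation}\label{twosided}
-\delta|m'-m|^2\leq\frac{w(m')-w(m)}L-v_m\cdot(m'-m)\leq(K+1)|m'-m|^2 .
\end{equation}
By \eqref{difference}, the face of $m$ contains $LQ(m+v_m,\frac12-\delta)$. By \eqref{inY}, it therefore contains the $\delta L$-neighborhood of some $LS_z$.

Suppose that (b) fails for arbitrarily large $L$. By \eqref{translate}, for each such $L$ we have a function $w$ satisfying \eqref{twosided}, an integer-valued $F$ with $\Delta F\leq H$, and a site $\bar x$, such that
\[ F\geq F_w \text{ on } \bar x+B_{L^2},\qquad F(\bar x)=F_w(\bar x). \]
These conditions are preserved if we add an affine function with integer coefficients to both $F$ and $F_w$, or translate by $L\Z^2$. So we may assume that $\bar x$ is in the face of $0$, that $w(0)=0$, and that $v_0\in[0,1)^2$. Then \eqref{difference} and \eqref{twosided} bound $\bar x/L$, and for each fixed $m$ they bound $w(m)/L$ and $v_m$.

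Pass to a subsequence along which $\bar x/L\to\bar y$ and, locally uniformly,
\[ F_w(Ly)/L\to P(y)=\min_m(c_m-m\cdot y),\qquad c_m=\lim\Big(\frac{w(m)}L+\frac{|m|^2}2\Big). \]
We may also assume that for each $m$ the segment in the face of $m$ is eventually a fixed segment $S^m$. By \eqref{twosided}, $P(y)\geq-C(1+|y|^2)$. Define
\[ f(y)=\liminf_{L\to\infty,\ x/L\to y}F(x)/L . \]
This function is lower semicontinuous, with values in $(-\infty,\infty]$. We have $f\geq P$ and $f(\bar y)=P(\bar y)=0$. Lemma~\ref{push}, applied to $F-\ell_m$, gives
\begin{equation}\label{above}
f(y)\geq c_m-m\cdot y+c\qquad\text{for all } m \text{ and all } y\in S^m .
\end{equation}

We claim that if $\phi$ is smooth and $f-\phi$ has a finite local minimum at $y$, then $\nabla\phi(y)\in\Z^2$. Suppose not. We may assume that the minimum is strict. Let $\Lambda$ be the line through $y$ parallel to $\xi$, and let $\nu$ be a unit normal to it. Since $\xi_1/\xi_2$ is irrational, the line $\nabla\phi(y)+\R\nu$ contains at most one point of $\Z^2$. Choose the sign of $\nu$ so that the segment $I=\nabla\phi(y)+[0,24]\nu$ contains none.

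Let $s(x)$ be the signed distance from $L\Lambda$ in direction $\nu$. Let $\psi$ be the $C^1$ function that vanishes on $(-\infty,-3]$, has $\psi''=4$ on $(-3,3)$ and $\psi''=-24/\sqrt L$ on $(3,3+\sqrt L)$, and is constant afterwards. Put
\[ \Phi(x)=L\phi(x/L)+\psi(s(x)). \]
Since $\psi=O(\sqrt L)$, along a subsequence $F-\Phi$ has local minima at sites $x$ with $x/L\to y$.

If $H(x)>0$, then $|s(x)|\leq2$, so $\Delta F(x)\geq\Delta\Phi(x)=4+o(1)$. This contradicts $H\leq3$. Hence $\Delta F(x)\leq0$. Since $\psi''\geq-o(1)$, for the four unit vectors $e$ we have
\[ F(x+e)-F(x)\geq\nabla\Phi(x)\cdot e-o(1). \]
The left sides are integers with nonpositive sum, and the terms $\nabla\Phi(x)\cdot e$ sum to zero. So $\nabla\Phi(x)$ is within $o(1)$ of $\Z^2$. It is also within $o(1)$ of $I$. This contradiction proves the claim.

For small $t>0$ let $f_t(y)=\min_z\big(f(z)+|y-z|^2/2t\big)$. This function is finite and semiconcave. By the claim, its gradient lies in $\Z^2$ wherever it exists. On almost every line, the derivative of $f_t$ is therefore a linear function plus a nonincreasing function, and takes countably many values off a null set. Its own derivative then vanishes almost everywhere, so it is nonincreasing. Thus $f_t$ is concave, and it has an integer supergradient at $\bar y$.

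As $t\downarrow0$ we have $f_t\uparrow f$. Since $f_t(\bar y)\leq0$, these supergradients stay bounded. Hence there is $m\in\Z^2$ with $f(y)\leq-m\cdot(y-\bar y)$ for all $y$. But $c_m-m\cdot\bar y\geq P(\bar y)=0$. So $f(y)\leq c_m-m\cdot y$ for all $y$, contradicting \eqref{above}.
\end{proof}

\section{Approximating Saddles}\label{sec:saddles}

For a symmetric $2\times2$ matrix $A$, write $q_A(x)=\frac12x\cdot Ax$. Call $A$ a \emph{saddle} if $\det A<0$. Fix $\kappa>1$ and define
\begin{gather*}
\cL_1(A)=\kappa A_{11}+A_{22},\qquad \cL_2(A)=A_{11}+\kappa A_{22},\\
\cP^-=\min(\cL_1,\cL_2),\qquad \cP^+=\max(\cL_1,\cL_2).
\end{gather*}
Our aim is to choose $X$ and $Y$ so that the sign of $\cP^-$, or of $\cP^+$, decides which saddles are allowed.

\begin{prop}\label{saddles}
Let $\cP$ be $\cP^-$ or $\cP^+$. Let $\cA_1,\cA_2$ be finite sets of saddles, with $\cP<0$ on $\cA_1$ and $\cP>0$ on $\cA_2$. There is $\rho\in(0,1)$ such that for every $\theta>0$ there are disjoint nonempty closed $\Z^2$-invariant sets $X\supset\{|v|\leq\rho\}$ and $Y$ with the following properties.
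\begin{itemize}
\item[(a)] For each $A\in\cA_1$ there is an upper $X$-function $W_A$ with $|W_A-q_A|\leq\theta$.
\item[(b)] For each $A\in\cA_2$ there is a lower $Y$-function $W_A$ with $W_A-q_A$ bounded.
\end{itemize}
\end{prop}

\subsection{Mountain Passes}
We obtain $W_A$ from a function $g$ of the slope, by a Legendre transform in which the maximum is replaced by the height of a mountain pass. If $g$ is strictly concave off $X$, then the pass can only lie in $X$.

\begin{definition}
Let $X\subset\R^2$ be closed. A continuous function $g:\R^2\to\R$ is \emph{$X$-admissible} if
\begin{itemize}
\item[(i)] for no $x\in\R^2$ does $v\mapsto g(v)+x\cdot v$ have a strict local minimum; and
\item[(ii)] $g$ is concave in a neighborhood of each point outside $X$.
\end{itemize}
\end{definition}

Admissibility is a local property. It is preserved by enlarging $X$ and by taking the minimum of two functions.

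\begin{lemma}\label{pass}
Let $M$ be a saddle and $\mu>0$. Suppose that $|g-q_M|\leq E$ and that $g+\mu|v|^2$ is $X$-admissible. Then there is an upper $X$-function $W$ with $|W-q_{-M^{-1}}|\leq E$.
\end{lemma}

\begin{proof}
Let $f_x(v)=g(v)+x\cdot v$, and let $e$ be a unit eigenvector for the negative eigenvalue of $M$. Say that an open set \emph{joins the ends} if one of its components contains $se$ and $-se$ for all large $s$. Define
\[ W(x)=\inf\{t:\ \{f_x<t\}\text{ joins the ends}\}. \]
When $g=q_M$, this is the critical value $q_{-M^{-1}}(x)$ of $f_x$. So in general $|W-q_{-M^{-1}}|\leq E$. Fix $x$ and put $t=W(x)$. The set $\{f_x<t\}$ does not join the ends, since otherwise, by compactness of a joining path, a lower sublevel set would.

Given $\varepsilon>0$ and $v_0\in\R^2$, let $\Omega(v_0)$ be the component of
\[ \{v: f_x(v)+\tfrac\mu2|v-v_0|^2<f_x(v_0)+\varepsilon\} \]
containing $v_0$. This component is unbounded. Otherwise the function on the left would have a local minimum at some $v_1$, and adding $\frac\mu2|v-v_1|^2$ to it would contradict (i).

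All distant points $v\in\Omega(v_0)$ satisfy $q_M(v)\leq-\frac\mu4|v|^2$. Say that $v_0$ has \emph{type} $\pm$ if $\Omega(v_0)$ has unbounded intersection with the component of $\{q_M<0\}$ containing $\pm e$. Every point has at least one type. For any fixed $y$, the function $f_y$ tends uniformly to $-\infty$ on the segment from such a distant point $v$ to its projection on $\R e$. Thus if $v_0$ has type $\pm$, then $\Omega(v_0)$ is connected to the end $\pm$ within any sublevel set of $f_y$. In particular, for large $s$ the point $\pm se$ has type $\pm$ only.

The component of $\{f_x<t+\varepsilon\}$ that joins the ends therefore contains points of both types. So it contains a segment $[v_+,v_-]$ of length less than $\varepsilon$, with $v_\pm$ of type $\pm$. On $\Omega(v_\pm)$ we have
\begin{equation}\label{descent}
f_x(v)<t+2\varepsilon-\tfrac\mu2|v-v_\pm|^2 .
\end{equation}
Bounding $f_y=f_x+(y-x)\cdot v$ on $\Omega(v_+)\cup[v_+,v_-]\cup\Omega(v_-)$, we obtain for all $y$
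\[ W(y)\leq t+v_+\cdot(y-x)+\frac{|y-x|^2}{2\mu}+\varepsilon(2+|y-x|). \]
Since $W$ is locally bounded, $v_+$ stays bounded as $\varepsilon\to0$. Any limit point $v_*$ satisfies \eqref{upper} with $\gamma=1/2\mu$, and $f_x(v_*)\leq t$. It remains to show that $v_*\in X$.

Suppose not. Then $f_x$ is strictly concave near $v_*$. We claim that for small $r>0$, all points of $\{f_x<t\}$ on the circle $|v-v_*|=r$ lie in one component of $\{f_x<t\}$. This is clear if $f_x<t$ on a punctured neighborhood of $v_*$. Otherwise $f_x(v_*)=t$, and by strict concavity there is a point $z$, as near to $v_*$ as we like, with $f_x(z)>t$. The map $v\mapsto2v-z$ sends $v_*$, and hence a small disk about $v_*$, into $\{f_x<t\}$. If $v$ is in this disk and $f_x(v)<t$, then by concavity $f_x<t$ on the segment $[v,2v-z]$. The claim follows.

Now take $\varepsilon$ so small that $|v_\pm-v_*|<r/2$ and $2\varepsilon<\mu r^2/8$. Follow a path in $\Omega(v_\pm)$ from $v_\pm$ to a distant point. By \eqref{descent}, $f_x<t$ along this path from its last visit to the circle onward. By the claim, $\{f_x<t\}$ joins the ends, a contradiction.
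\end{proof}

\subsection{A Network of Slopes}
Let $s_0=1/(4\kappa)$, $s_1=s_0/\kappa$ and $s_2=s_0\kappa$. For $j=1,2$ form a plane graph $\Gamma_j$ as follows. Around each $z\in\Z^2$ draw the rhombus with vertices $z\pm s_0e_1$ and $z\pm s_je_2$. Add those parts of the horizontal and vertical lines through $\Z^2$ that lie outside the rhombi. Let $\Gamma=\Gamma_1\cup\Gamma_2$, and for $\omega>0$ let
\[ \Gamma^\omega=\{v:\dist(v,\Gamma)\geq\omega\}. \]
The faces of $\Gamma_j$ are rhombi and convex octagons. Those of $\Gamma$ are rhombi, triangles and convex octagons. Note that $s_0M_{11}+s_jM_{22}$ is a positive multiple of $\cL_j(M)$.

Allowing only slopes on the network produces $\cP^-$, and allowing only slopes off the network produces $\cP^+$.

\begin{lemma}\label{network}
Let $g$ be the sum of a quadratic form and a smooth $\Z^2$-periodic function, and let $\eta>0$ be sufficiently small.
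\begin{itemize}
\item[(a)] If for some $j$ we have $\cL_j(D^2g)<0$ everywhere, then there is an $\eta\Gamma$-admissible function within $O(\eta^2)$ of $g$.
\item[(b)] If this inequality holds for both $j$, then there is an $\eta\Gamma^\omega$-admissible function within $O(\eta^2)$ of $g$, where $\omega>0$ does not depend on $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $g$ by $\eta^{-2}g(\eta v)$. This function has the same range of Hessians, and its third derivatives are $O(\eta)$. We need a $\Gamma$-admissible or $\Gamma^\omega$-admissible function within $O(1)$ of it. We work with the graph $\Gamma_j$ in case (a) and with $\Gamma$ in case (b).

We first attach an affine function $\lambda_p$ to each vertex $p$. Fix a small $\varepsilon>0$, independent of $\eta$. Near $z\in\Z^2$, use coordinates centered at $z$, subtract the tangent plane of $g$ at $z$, and write $m_i=\frac12\partial_{ii}g(z)$. Set
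\begin{align*}
\lambda_{(s_0,0)}(v)&=(m_1+\varepsilon)(v_1-s_0),\\
\lambda_{(0,s_1)}(v)&=(m_2+2\varepsilon)v_2+\varepsilon(1-s_1),\\
\lambda_{(0,s_2)}(v)&=(m_2+\varepsilon/2)v_2+\varepsilon(1+s_2/2),
\end{align*}
and treat the opposite vertices by reflection. Call $\lambda_p(p)$ the \emph{value} at $p$. In these coordinates the value is $0$ at $(\pm s_0,0)$, and $s_j(m_2+\varepsilon)+\varepsilon$ at $(0,\pm s_j)$.

We claim that there is $c>0$, independent of $\eta$, such that
\begin{equation}\label{support}
\lambda_p(p')\geq\lambda_{p'}(p')+c\qquad\text{whenever $p$ and $p'$ are adjacent.}
\end{equation}
There are three kinds of edge.
\begin{itemize}
\item Along an edge leaving the rhombi at $z$ in direction $\pm e_i$, Taylor's formula shows that the values increase at rate $m_i+O(\eta)$. The function $\lambda_p$ increases at rate at least $m_i+\varepsilon/2$.
\item From $(0,s_1)$ to $(0,s_2)$ the values increase at rate $m_2+\varepsilon$. This is less than the slope of $\lambda_{(0,s_1)}$ and greater than that of $\lambda_{(0,s_2)}$.
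\item For a side of a rhombus, $\lambda_{(0,s_j)}$ is at least $\varepsilon/2$ at $(\pm s_0,0)$. Also $\lambda_{(s_0,0)}$ exceeds the value at $(0,\pm s_j)$ by $-(s_0m_1+s_jm_2)-O(\varepsilon)$. By hypothesis this is uniformly positive when $\varepsilon$ is small.
\end{itemize}
This proves \eqref{support}. Within distance $2$ of $p$, the difference $\lambda_p-g$ and its gradient are bounded uniformly in $\eta$. So both of the functions constructed below are within $O(1)$ of $g$.

(a) On each closed face of $\Gamma_j$, take the least concave majorant of the values at its vertices. These majorants are affine on the edges, so they fit together to form a continuous function. It is concave in the faces, which gives (ii), and (i) needs checking only at a vertex $p$. The three edges at $p$ do not lie in an open half-plane bounded by a line through $p$. So for each $x$, the function $\lambda_p+x\cdot v$ is nonincreasing along one of them. By \eqref{support}, our function plus $x\cdot v$ decreases along that edge.

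(b) Within distance $2\omega$ of an edge $pp'$, take the function $\min(\lambda_p,\lambda_{p'})$. By \eqref{support}, it equals $\lambda_p$ on a disk about $p$ whose radius does not depend on $\eta$. So for small $\omega$ these definitions are consistent, and they give a locally concave function on the $2\omega$-neighborhood of $\Gamma$.

The set $\Gamma^\omega$ is a disjoint union of closed convex polygons. Inside each polygon, redefine and extend the function by interpolating its boundary values linearly along chords. We use chords in one fixed direction that is not parallel to any side. The result is continuous and satisfies (ii). Through every point there is a short segment on which it is concave. Indeed, at an interior point of a polygon we can use the chord, and at a boundary point a supporting line. This gives (i).
\end{proof}

To let the odometer level off at the edge of the pile, we also need a disk of allowed slopes around $0$. We now check that this costs arbitrarily little.

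\begin{proof}[Proof of Proposition~\ref{saddles}]
Let $\cP'$ be the operator other than $\cP$, so that $\cP'(-A)=-\cP(A)$. For $A\in\cA_1$ put $M=-A^{-1}$, and for $A\in\cA_2$ put $M=A^{-1}$. The diagonal entries of $-A^{-1}$ are $A_{22}/|\det A|$ and $A_{11}/|\det A|$. Hence $\cP(M)<0$ in the first case and $\cP'(M)<0$ in the second. Choose $\mu>0$ so that each $M'=M+2\mu I$ is a saddle satisfying the same inequality as $M$.

For $A\in\cA_1$, let $g=q_{M'}$. For $A\in\cA_2$, choose $k\in\Z^2$ such that $q_{M'}$ is negative on a vector perpendicular to $k\neq0$, and let
\[ g(v)=q_{M'}(v)+\chi(k\cdot v). \]
Here $\chi$ is smooth and $1$-periodic, with $\chi''\leq\varepsilon$ everywhere and $\chi''\leq-1/\varepsilon$ near $0$. We have $D^2g=M'+\chi''kk^T$. For small $\varepsilon$, each inequality $\cL_j(M')<0$ implies $\cL_j(D^2g)<0$ everywhere, and $D^2g$ is negative definite near $\Z^2$. Choose $\rho<1/10$ so that the latter holds within distance $5\rho$ of $\Z^2$, for every $A\in\cA_2$.

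Let $1/\eta$ be a large integer and let $\omega$ be small. Put $(X_0,Y_0)=(\eta\Gamma,\eta\Gamma^\omega)$ if $\cP=\cP^-$, and $(X_0,Y_0)=(\eta\Gamma^\omega,\eta\Gamma)$ if $\cP=\cP^+$. Lemma~\ref{network} gives a function $\tilde g=g+O(\eta^2)$, which is $X_0$-admissible for $A\in\cA_1$ and $Y_0$-admissible for $A\in\cA_2$. Define
\[ X=X_0\cup\{\dist(v,\Z^2)\leq\rho\},\qquad Y=Y_0\cap\{\dist(v,\Z^2)\geq2\rho\}. \]
Part (a) follows from Lemma~\ref{pass} applied to $\tilde g-\mu|v|^2$, once $\eta$ is small.

For $A\in\cA_2$, on each disk $|v-m|\leq4\rho$ with $m\in\Z^2$, replace $\tilde g$ by
\[ \min\big(\tilde g,\ g+\eta(|v-m|^2-9\rho^2)\big). \]
For small $\eta$, the second term is concave. It is the smaller term for $|v-m|\leq2\rho$, and the larger term near the boundary of the disk. So the modified $\tilde g$ is $Y$-admissible. Lemma~\ref{pass} now gives an upper $Y$-function within bounded distance of $q_{-A}$. Let $W_A$ be its negative.

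Since $Y=-Y$, the function $W_A$ satisfies the left inequality in \eqref{lower}. Thus $W_A-q_A$ is bounded and semiconvex. It is therefore Lipschitz, and $|v-Ax|$ is bounded, where $v$ is the slope at $x$ in \eqref{lower}. This gives the right inequality.
\end{proof}

\section{Growth Rates}\label{sec:growth}

Fix $\alpha$ and $\epsilon$ as in Theorem~\ref{main}. The function $\alpha(b)=(b+2)/(2b+2)$ maps $(-1,\infty)$ onto $(1/2,\infty)$. Choose $\beta>-1$ with $\beta\neq0$ and $|\alpha(\beta)-\alpha|<\epsilon$. We will compare the odometer with the following homogeneous functions.

\begin{lemma}\label{homogeneous}
There are $\kappa>1$, an operator $\cP\in\{\cP^-,\cP^+\}$, and a positive $C^2$ function $N$ on $\R^2\setminus\{0\}$, homogeneous of degree one, with the following property. For all $b$ near $\beta$, the Hessian of $U_b=N^{-b}/b$ is everywhere a saddle, and $\cP(D^2U_b)$ has the sign of $b-\beta$.
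\end{lemma}

\begin{proof}
Let $\phi=\pi/(2\beta+4)\in(0,\pi/2)$ and $t=\tan\phi$. In the sector $|x_2|\leq x_1$, write $z=x_1+itx_2$, so that $|\arg z|\leq\phi$. Put $U=\beta^{-1}\operatorname{Re}z^{-\beta}$. Then
\[ \partial_{11}U=(\beta+1)\operatorname{Re}z^{-\beta-2}\geq0,\qquad \partial_{22}U=-t^2\partial_{11}U, \]
and $\det D^2U=-t^2(\beta+1)^2|z|^{-2\beta-4}<0$. On the diagonal $x_1=x_2$ we have $\partial_{11}U=\partial_{22}U=0$ and $\partial_1U=\partial_2U=-|z|^{-\beta-1}\sin\phi$. So $U$ extends by the symmetries of the square to a $C^2$ function on $\R^2\setminus\{0\}$, satisfying
\[ t^2\max(\partial_{11}U,\partial_{22}U)+\min(\partial_{11}U,\partial_{22}U)=0 . \]
This is the equation $\cP^-(D^2U)=0$ with $\kappa=t^{-2}$ if $\beta>0$. It is $\cP^+(D^2U)=0$ with $\kappa=t^2$ if $\beta<0$.

Since $|\beta|\phi<\pi/2$, we have $\beta U>0$, and we can set $N=(\beta U)^{-1/\beta}$. The lemma now follows from $\nabla N\neq0$ and
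\[ D^2U_b=N^{\beta-b}\big(D^2U+(b-\beta)N^{-\beta-2}\,\nabla N\,\nabla N^T\big). \qedhere \]
\end{proof}

Each $U_b$ is strictly decreasing along rays. Fix $J$ such that $N(y)\geq2N(x)$ whenever $|y|\geq J|x|$.

\subsection{Choice of Background}\label{sec:choice}
Fix $b_1<\beta<b_2$, close enough to $\beta$ that Lemma~\ref{homogeneous} applies and $|\alpha(b_i)-\alpha|<\epsilon$. By compactness of the unit circle, there are $\varepsilon_0\in(0,1/8)$ and finite sets $\cA_1,\cA_2$ as in Proposition~\ref{saddles} with the following property. For each unit vector $e$ there are $A_1\in\cA_1$ and $A_2\in\cA_2$ such that
\begin{equation}\label{gap}
D^2U_{b_1}\leq A_1-3\varepsilon_0I,\qquad D^2U_{b_2}\geq A_2+3\varepsilon_0I\qquad\text{on }\{|x-e|\leq2\varepsilon_0\}.
\end{equation}
Let $\rho$ be given by Proposition~\ref{saddles}. Choose $c_1>0$ so that the oscillation of $c_1U_{b_1}$ on $\{1/2\leq|x|\leq5\}$ is at most $\rho/4$. Put
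\[ c_2=4^{-b_1-1}c_1,\qquad \theta=\min(\varepsilon_0^3c_2^2/4,\ \rho c_2/64). \]
Take $X$, $Y$ and the functions $W_A$ from Proposition~\ref{saddles}. Let $K$ be a constant in \eqref{lower} that serves for all $A\in\cA_2$. Finally, let $\sigma$ be the background of Proposition~\ref{forbidden}, with $L$ so large that $\sigma=3$ on a fraction at least $1-\epsilon$ of the sites. From now on, constants may depend on all of these choices, but not on $n$.

\begin{lemma}\label{patch}
There are constants $\tau_0,C_0>0$ with the following property. Let $b=b_i$, and let $U=\lambda U_b+\mathrm{const}$ with $\lambda>0$. Let $y$ be a site with $r=|y|>0$ and $\tau=\lambda r^{-b-2}\leq\tau_0$. Then there is $G:\Z^2\to\Z$ such that the following hold.
\begin{itemize}
\item[(a)] If $i=1$, then $G$ is stabilizing for $\sigma$, $G(y)\leq U(y)$, and
\[ G(x)\geq U(x)+\varepsilon_0\tau|x-y|^2-4\theta/\tau\qquad\text{for }|x-y|\leq2\varepsilon_0r. \]
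\item[(b)] If $i=2$, then $G$ has property (b) of Proposition~\ref{forbidden}, $G(y)\geq U(y)$, and
\[ G(x)\leq U(x)-\varepsilon_0\tau|x-y|^2+C_0/\tau\qquad\text{for }|x-y|\leq2\varepsilon_0r. \]
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=A_i$ be the matrix in \eqref{gap} for $e=y/r$, and let $A_\tau=A(I+\tau LA)^{-1}$. For small $\tau_0$ this matrix is invertible and $\|A_\tau-A\|\leq\varepsilon_0$. Choose $x'\in\R^2$ and a constant so that
\[ q(x)=\tau q_{A_\tau}(x-x')+\mathrm{const} \]
has the same value and gradient as $U$ at $y$. Since $D^2U(x)=\tau D^2U_b(x/r)$, \eqref{gap} shows that on the disk $|x-y|\leq2\varepsilon_0r$ we have $q-U\geq\varepsilon_0\tau|x-y|^2$ if $i=1$, and $q-U\leq-\varepsilon_0\tau|x-y|^2$ if $i=2$.

The function $W(x)=W_A(\tau(x-x'))/\tau$ is an upper $X$-function with constant $O(\tau)$, or a lower $Y$-function with constants $O(\tau),K$. So Proposition~\ref{forbidden} applies to it when $\tau_0$ is small. We have
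\[ \min_{z\in\R^2}\Big(\tau q_A(z-x')+\frac{|x-z|^2}{2L}\Big)=\tau q_{A_\tau}(x-x'), \]
and restricting $z$ to $L\Z^2$ changes the minimum by $O(L)$. By \eqref{envelope}, the resulting $G$ differs from $q$ by a constant plus an error of at most $\tau^{-1}\sup|W_A-q_A|+O(L)$. For $i=1$ and small $\tau_0$, this error is at most $2\theta/\tau-1$. For $i=2$ it is $O(1/\tau)$. Adding a suitable integer to $G$ completes the proof.
\end{proof}

\subsection{Outer Bound}
We build a stabilizing function from pieces. A \emph{patch} is a set $\Omega\subset\Z^2$ together with a function $G$ that is stabilizing for $\sigma$. We write $\partial\Omega$ for the set of sites outside $\Omega$ that have a neighbor in $\Omega$.

\begin{proof}[Proof of the outer bound in Theorem~\ref{main}]
Write $b=b_1$. With $C_1$ a large constant to be chosen, let
\[ r_0=C_1\sqrt n,\qquad \lambda=\tau_0r_0^{b+2},\qquad R=(\lambda/c_1)^{1/(b+1)} . \]
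Then $R$ has order $n^{\alpha(b)}$, which is much larger than $r_0$. By the choice of $c_1$, we can add a constant to $\lambda U_b$ to obtain a function $U$ with
\[ \rho R/4\leq U\leq\rho R/2\qquad\text{on }\{R/2\leq|x|\leq5R\}. \]
In particular $U\geq\rho R/4$ for $0<|x|\leq5R$. We use three kinds of patch. Each will satisfy
\begin{equation}\label{patchcondition}
G\geq0\text{ on }\Omega,\qquad G\geq U\text{ on }\partial\Omega,\qquad \partial\Omega\subset\{r_0/2\leq|x|\leq5R\}.
\end{equation}

\emph{Middle patches.} For each site $y$ with $r_0\leq r=|y|\leq4R$, let $\Omega=y+B_{\varepsilon_0r}$, and take $G$ from Lemma~\ref{patch}(a). Here $\tau\leq\tau_0$ and $\tau r\geq c_2$. The choice of $\theta$ gives $4\theta/\tau\leq\varepsilon_0^3\tau r^2$ and $4\theta/\tau\leq\rho R/4$, which imply \eqref{patchcondition}. Also $G(y)\leq U(y)$.

\emph{The outer patch.} Fix a smooth $\zeta\geq0$ that equals $1$ on $[0,1]$, vanishes on $[3,\infty)$, and has $|\zeta'|\leq1$. Then $W=\rho R\,\zeta(|x|/R)$ has gradient in $X$, and is an upper $X$-function with constant $O(1/R)$. Let $G$ be given by Proposition~\ref{forbidden}(a), and let $\Omega=\{|x|>R\}$. Since $G\geq0$ and $G=W+O(L)$, condition \eqref{patchcondition} holds. Moreover $G=0$ for $|x|>4R$.

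\emph{The inner patch.} Let $w_n$ be the odometer of $n\delta_o$ on the empty background. For an absolute constant $C$, it vanishes outside $B_{C\sqrt n}$ and satisfies $n\delta_o+\Delta w_n\leq3\cdot1_{B_{C\sqrt n}}$. Let $\varphi:\Z\to\Z$ be an even function whose second difference is $-4$ on $[-C\sqrt n,C\sqrt n]$ and $0$ elsewhere. Then
\[ G(x)=w_n(x)+\varphi(x_1) \]
is superharmonic and is stabilizing for $\sigma+n\delta_o$.

For large $C_1$, the oscillation of $G$ on $\{r_0/2\leq|x|\leq2Jr_0\}$ is $O(r_0\sqrt n)$. The values of $U$ on $\{0<|x|\leq r_0\}$ exceed its values on $\{|x|\geq Jr_0\}$ by at least a constant multiple of $\lambda r_0^{-b}=\tau_0r_0^2$. The constants in these two estimates do not depend on $C_1$. So if $C_1$ is large, we can add an integer to $G$ to obtain $G\leq U$ on $\{r_0/2\leq|x|\leq r_0\}$, and $G\geq U$ on the boundary of $\Omega=B_{Jr_0}$. The minimum principle then gives \eqref{patchcondition}.

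Now let $u(x)$ be the minimum of $G(x)$ over all patches with $x\in\Omega$. Then $u\geq0$, and $u=0$ for $|x|>4R$. The three kinds of patch together give $u\leq U$ on $\{r_0/2\leq|x|\leq5R\}$. By \eqref{patchcondition}, it follows that $u\leq G$ on $\Omega\cup\partial\Omega$ for every patch. So if a patch attains the minimum at $x$, then $\Delta u(x)\leq\Delta G(x)$.

Only the inner patch contains the origin, so $u$ is stabilizing for $\sigma+n\delta_o$. By the least action principle, $T_n\subset\{|x|\leq4R\}$. For large $n$ this set is contained in $B_{n^{\alpha+\epsilon}}$. Since the sets $T_n$ increase with $n$, the background is robust.
\end{proof}

\subsection{Inner Bound}
The next lemma deals with the neighborhood of the origin, and applies to any background. Fix an absolute constant $J_0\geq2$ such that $a(z)\geq a(x)+2$ whenever $r\geq2$, $|x|\leq r$ and $|z|\geq J_0r-1$.

\begin{lemma}\label{source}
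Let $2\leq r_0\leq\sqrt n/J_0$ and $R\geq J_0r_0$. Let $U$ be a function on $\Omega=\{x\in\Z^2:r_0/2\leq|x|\leq2R\}$ whose oscillation on $\Omega'=\Omega\cap\{|x|\leq J_0r_0\}$ is less than $n$. Suppose that $u_n$ is finite, and that $u_n-U$ does not attain its minimum over $\Omega$ at any site with $r_0<|x|\leq R$. Then there is a site $y$ with $|y|>R$ such that
\[ u_n\geq U-U(y)\ \text{ on }\Omega,\qquad u_n\geq\max_{\Omega'}U-U(y)\ \text{ on }\{|x|\leq r_0\}. \]
\end{lemma}

\begin{proof}
Let $V=|x|^2-na(x)+\mathrm{const}$. The values of $V$ on $\{|x|\leq r_0\}$ exceed its values on the rim $\{J_0r_0-1\leq|x|\leq J_0r_0\}$ by at least $2n-J_0^2r_0^2\geq n$. Choose the constant so that $V>\max_{\Omega'}U$ on the first set and $V<\min_{\Omega'}U$ on the rim.

Since $\sigma\geq0$, we have $\Delta(u_n-V)\leq-1$. So the minimum of $u_n-V$ over $\{|x|\leq J_0r_0\}$ is attained on the rim, and it exceeds $t=\min_\Omega(u_n-U)$. Let $y\in\Omega$ attain $t$. Then $|y|>r_0$, since otherwise $u_n(y)-V(y)<t$. By hypothesis $|y|>R$. Both bounds now follow from $t\geq-U(y)$.
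\end{proof}

\begin{proof}[Proof of the inner bound in Theorem~\ref{main}]
Write $b=b_2$. With $c$ small and $C_2$ large, let
\[ r_0=c\sqrt n,\qquad\lambda=\tau_0r_0^{b+2},\qquad R=(\lambda/C_2)^{1/(b+1)},\qquad U=\lambda U_b . \]
We check the hypotheses of Lemma~\ref{source}. The oscillation of $U$ on $\Omega'$ is $O(r_0^2)$, which is less than $n$ if $c$ is small.

Suppose that $u_n-U$ attains its minimum over $\Omega$ at a site $y$ with $r_0<r=|y|\leq R$. Take $G$ from Lemma~\ref{patch}(b). On $y+B_{\varepsilon_0r}\subset\Omega$ we have
\[ (u_n-G)(x)-(u_n-G)(y)\geq\varepsilon_0\tau|x-y|^2-C_0/\tau . \]
So the minimum of $u_n-G$ over this ball is attained within distance $\sqrt{C_0/\varepsilon_0}\,/\tau$ of $y$. Since $\tau r\geq C_2$, this distance is at most $\varepsilon_0r/2$ when $C_2$ is large. For large $n$ we also have $\varepsilon_0r/2>L^2$. As $u_n$ is stabilizing for $\sigma$, this contradicts Proposition~\ref{forbidden}(b).

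Lemma~\ref{source} therefore applies. Since $U(x)>U(y)$ whenever $0<|x|\leq R/J$ and $|y|>R$, it gives $u_n>0$ on $B_{R/J}$. Finally, $R$ has order $n^{\alpha(b)}$ and $\alpha(b)>\alpha-\epsilon$.
\end{proof}

\section{Explosive Backgrounds}

If small slopes are allowed but a whole annulus of slopes is forbidden, then a large pile has no way to level off.

\begin{proof}[Proof of Theorem~\ref{explosion}]
Apply Proposition~\ref{forbidden} with $K=1$ and
\[ X=\{\dist(v,\Z^2)\leq1/8\},\qquad Y=\{\dist(v,\Z^2)\geq1/4\}. \]
As in the construction of the outer patch, for every large $R$ there is a finitely supported $G\geq0$ that is stabilizing for $\sigma$ and is at least $R/16$ on $B_R$. Then $\min(G,1)$ is stabilizing, and is the indicator of a finite set containing $B_R$.

To prove that $\sigma$ is explosive, let $n$ be large and suppose that $u_n$ is finite. Put $U(x)=-\frac38|x|$ and $r_0=\sqrt n/J_0$. For a site $y$ with $|y|>r_0$, define
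\[ W(x)=\nabla U(y)\cdot(x-y)-\tfrac1{16}\big(s^2+|x-y|^2\big)^{1/2}. \]
This function is concave, and its gradient has norm between $5/16$ and $7/16$. If the constant $s$ is large, then $W$ is a lower $Y$-function to which Proposition~\ref{forbidden} applies. The resulting function satisfies $G=W+O(L)$.

Fix a radius $r_*$, and suppose that $y$ minimizes $u_n-U$ over $y+B_{r_*}$. For large $n$, the function $U$ is within $1$ of its tangent plane at $y$ on this ball. So on the ball
\[ (u_n-G)(x)-(u_n-G)(y)\geq\tfrac1{16}(|x-y|-s)-O(L). \]
The minimum of $u_n-G$ over the ball is therefore attained within distance $s+O(L)$ of $y$. If $r_*$ was chosen large enough in terms of $s$ and $L$, this contradicts Proposition~\ref{forbidden}(b).

Thus Lemma~\ref{source} applies for every $R\geq J_0r_0$. It gives $u_n(o)\geq\frac38(R-r_0)$ for all such $R$, which is impossible.
\end{proof}

\section{Existence of the Exponent}\label{sec:conj}

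Proposition~\ref{forbidden} says nothing about slopes in the gap between $X$ and $Y$. This gap is the source of the error $\epsilon$ in Theorem~\ref{main}. The theorem shows that no single power of $n$ bounds the growth on all robust periodic backgrounds, but we expect that each background has a power of its own.

\begin{conjecture}
For every robust periodic background on $\Z^2$, the ratio $\log\diam T_n/\log n$ converges to a finite limit.
\end{conjecture}

If so, then by Theorem~\ref{main} the set of limits is a countable dense subset of $[1/2,\infty)$. It is also natural to ask whether growth exponents on $\Z^d$ are dense in $[1/d,\infty)$ for $d\geq3$. Our argument uses the plane in section~\ref{sec:saddles}, where a saddle has one direction of each sign, so that the same mountain pass lemma yields both bounds.

\end{document}
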